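\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Azumaya maximal orders on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unramified central simple algebras on smooth affine varieties over an algebraically closed field.
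We show that an algebra of degree $n$ contains an Azumaya maximal order whenever the variety has dimension at most $n+1$.
In particular, every unramified algebra on a smooth affine threefold contains one.
This settles the three-dimensional case of a question of Antieau and Williams, which goes back to Auslander and Goldman.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns central simple algebras $D$ over the function field $K$ of a smooth affine variety $X$ that are \emph{unramified}, meaning that
\begin{equation}\label{Unramified}
[D]\in \Br(X)\subseteq \Br(K). \tag{$\dagger$}
\end{equation}
The ground field is algebraically closed, of any characteristic.
Condition (\ref{Unramified}) says that some matrix algebra over $D$ is the generic fiber of an Azumaya algebra on $X$.
We ask whether $D$ itself is such a generic fiber, or equivalently whether $D$ contains an Azumaya maximal order.

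\bigskip

Our results are as follows.

\bigskip

In Section \ref{Patching}, we prove a patching theorem for modules over an Azumaya algebra (Theorem \ref{Patch}).
It allows us to replace a module by another one on an \'etale neighborhood of a closed subset $Y$, provided that the two become isomorphic on every affine scheme mapping to the complement of $Y$ in that neighborhood.

In Section \ref{Existence}, we show that an unramified algebra of degree $n$ contains an Azumaya maximal order whenever
\[
\dim X\le n+1
\]
(Corollary \ref{Orders}).
It follows that \textbf{every unramified central simple algebra on a smooth affine threefold contains an Azumaya maximal order}, and that purity for $\PGL_n$-torsors holds on smooth affine varieties of dimension at most $n+1$.
We deduce these statements from a theorem on normal affine varieties (Theorem \ref{Main}).

\bigskip

We recall the history of the problem.
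Auslander and Goldman \cite[Proposition 7.4]{AG} found Azumaya maximal orders over regular domains of dimension at most two, and asked whether the restriction on the dimension is necessary.
Colliot-Th\'el\`ene and Sansuc \cite[Question 6.4, Th\'eor\`eme 6.13]{CTS} posed the corresponding purity question for torsors under reductive groups, and answered it in dimension two.
For semilocal rings, see DeMeyer \cite{DeMeyer}.

Antieau and Williams \cite{AW1} showed that some restriction is needed.
They constructed a smooth affine complex variety of dimension six with an unramified quaternion algebra that has no Azumaya maximal order, and left open whether such examples exist in dimensions three, four and five.
In \cite{AW2} they gave examples of degree $p$ in dimension $2p+2$ for every prime $p$.
The proof in dimension two shows that \emph{every} maximal order is Azumaya.
Antieau and Chan \cite{AC} proved that this fails in all higher dimensions as soon as the degree is at least two, so on a threefold the order has to be chosen with care.

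We show that there is no example as in \cite{AW1} of dimension three.
In dimension four our theorem excludes every degree except $2$, and in dimension five every degree except $2$ and $3$.
We do not decide these three remaining cases.

\bigskip

The proof has two parts.

(1) Removing isolated singularities where the algebra is split.

We need a projective module of rank $n$ over an Azumaya algebra in the class of $D$.
If $\dim X\le n$, the cokernel of a general matrix will do, by the general position argument behind Serre's splitting theorem \cite{Serre1}.
The essential case is $\dim X=n+1$, where this cokernel has finitely many singular points.
Here we borrow an idea from Murthy's work on ordinary projective modules \cite{Murthy}, see also Boraty\'nski \cite{Boratynski}.
Divisibility of zero-cycles makes the multiplicities of the singular points divisible by $n!$, and Suslin's theorem on unimodular rows \cite{Suslin} then applies.

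(2) Carrying the result back to $X$.

Part (1) only makes sense on an \'etale neighborhood of a curve, where the algebra splits.
One would like to return to $X$ by homotopy invariance, but this fails for projective modules over Azumaya algebras \cite{OS}.
We combine Jouanolou's device \cite{Jouanolou} with Quillen's method of clearing denominators \cite{Quillen} instead.
The two ends of our homotopy need not be isomorphic.
We restrict the homotopy to the graph of a suitable function, and the resulting module extends to all of $X$.

\section{Patching along \'etale neighborhoods}\label{Patching}

We fix an algebraically closed field $k$, an integral affine variety $X=\Spec R$ of dimension $d$ over $k$ with function field $K$, and an Azumaya $R$-algebra $A$ of degree $m$.
All modules are finitely generated left modules.
For an affine $X$-scheme $V$, an \emph{$A$-module on $V$} is a module over $A_V:=A\otimes_R\OO(V)$, and a subscript $V$ denotes pullback.
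For $h\in R$ we write $X_h:=\Spec R_h$.

\bigskip

We use the following standard facts, see \cite{KO}.
An $A$-module is projective iff it is projective over $R$.
Its \emph{rank} is by definition its rank over $R$ divided by $m$.
If $P$ is projective of rank $n>0$, then $\End_A(P)^{\mathrm{op}}$ is an Azumaya algebra of degree $n$ in the Brauer class of $A$, and every Azumaya algebra in this class is of this form.

We say that $A$ is \emph{split} on $V$ if $A_V$ contains an idempotent $e$ that has rank one at every geometric point.
In this case $M\mapsto eM$ is an equivalence from $A$-modules on $V$ to $\OO(V)$-modules.
It respects pullback, projectivity and rank, and we use it to identify the two categories.

\subsection{\'Etale neighborhoods}

In this subsection we record two ways of refining an \'etale neighborhood.
Let $Y\subset X$ be a nonempty closed subscheme with ideal $I$.

\begin{definition}
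An \emph{\'etale neighborhood} of $Y$ is an \'etale morphism $V\to X$, with $V$ affine, such that $V\times_XY\to Y$ is an isomorphism.
We regard $Y$ as a closed subscheme of $V$.
\end{definition}

An \'etale neighborhood of $Y$ in $V$ is again an \'etale neighborhood of $Y$ in $X$.
This applies in particular to an affine open subset of $V$ containing $Y$.

\begin{lemma}\label{Idempotent}
Let $V=\Spec S$ be an \'etale neighborhood of $Y$, and let $B$ be an Azumaya $S$-algebra of constant degree.
Every rank one idempotent $\bar e\in B/IB$ lifts to a rank one idempotent over some \'etale neighborhood of $Y$ in $V$.
\end{lemma}
\begin{proof}
We may assume that the degree $r$ of $B$ is at least two.
Lift $1-\bar e$ to $a\in B$, and let $\chi(T)\in S[T]$ be the reduced characteristic polynomial of $a$.
Then $\chi\equiv T(T-1)^{r-1}$ modulo $I$.
The ring
\[
S':=S\big[T,\ \chi'(T)^{-1},\ (T-1)^{-1}\big]/(\chi)
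\]
is therefore \'etale over $S$, with $S'/IS'=S/IS$.
Let $\tau$ be the class of $T$, and write $\chi(T)=(T-\tau)\rho(T)$.
Then $\rho(\tau)=\chi'(\tau)$ is a unit, and $(a-\tau)\rho(a)=0$ by the Cayley--Hamilton theorem.
Hence $e:=\rho(a)/\rho(\tau)$ is idempotent.
At each geometric point it is the projection onto the eigenspace of the simple eigenvalue $\tau$, so it has rank one.
It reduces to $\bar e$ modulo $I$.
\end{proof}

After shrinking, an \'etale neighborhood of $Y$ is also one of a hypersurface through $Y$.

\begin{lemma}\label{Divisor}
Let $V$ be an \'etale neighborhood of $Y$.
There are $f\in I$, $h\in 1+I$ and an affine open subset $U=\Spec S$ of $V$ containing $Y$, such that $U$ maps to $X_h$ and $R_h/fR_h\to S/fS$ is an isomorphism.
\end{lemma}
\begin{proof}
By Zariski's main theorem, $V$ is open in a scheme $\overline V=\Spec \overline R$ that is finite over $X$.
The subscheme $Y=V\times_XY$ of $\overline V\times_XY$ is open.
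It is also closed, being a section of a separated morphism.
Choose $a\in\overline R$ whose restriction to $\overline V\times_XY$ is $0$ on $Y$ and $1$ on the complement.
Then $Z:=\Spec \overline R/(a)$ is finite over $X$, and $Z\times_XY=Y$.

Both the support of $\coker(R\to \overline R/(a))$ and the image of $Z\setminus V$ are closed subsets of $X$ that miss $Y$.
After inverting some $h\in 1+I$, we may thus assume that $Z\subset V$ and that $Z\to X_h$ is a closed immersion.
Let $\mathfrak a\subset IR_h$ be its ideal.
Now $Z$ is a section of the separated \'etale morphism
\[
V\times_X\Spec R_h/\mathfrak a\longrightarrow \Spec R_h/\mathfrak a,
\]
so it is open and closed in the source.
Inverting a function that is $1$ on $Z$ and $0$ on the rest of the source, we obtain $U=\Spec S$ with $\mathfrak aS=aS$ and $R_h/\mathfrak a\cong S/\mathfrak aS$.

Since $S$ is flat over $R$ and $S/IS=R/I$, the module $\mathfrak a/I\mathfrak a\cong aS/IaS$ is cyclic.
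Let $f\in \mathfrak a\cap R\subset I$ generate it.
By Nakayama's lemma, $\mathfrak a=(f)$ after inverting one more element of $1+I$.
\end{proof}

\subsection{The patching theorem}

In this subsection we show how to change an $A$-module on an \'etale neighborhood of $Y$.

\begin{theorem}\label{Patch}
Let $F$ be an $A$-module that is projective of rank $n$ on $X\setminus Y$.
Let $V$ be an \'etale neighborhood of $Y$, and let $G$ be an $A$-module on $V$ such that
\begin{equation}\label{Affine}
F_W\cong G_W\quad\text{for every morphism $W\to V\setminus Y$ with $W$ affine.} \tag{$*$}
\end{equation}
Then there is an $A$-module $F'$ on $X$, projective of rank $n$ on $X\setminus Y$, such that $F'_U\cong G_U$ for some affine open subset $U$ of $V$ containing $Y$.
\end{theorem}

The proof uses two tools.
The first is gluing along a hypersurface \cite[Tag 05ES]{Stacks}.
Let $B\to C$ be a flat ring map, and let $f\in B$ satisfy $B/fB\cong C/fC$.
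Then giving a $B$-module is equivalent to giving a $B_f$-module, a $C$-module, and an isomorphism between them over $C_f$.
By functoriality the same holds for modules over a $B$-algebra.
Since $B\to B_f\times C$ is faithfully flat, the glued module is finitely generated, or finitely generated projective, when both pieces are.

The second tool is a variant of Quillen's argument in \cite{Quillen}.

\begin{lemma}\label{Dilation}
Let $\Lambda$ be an Azumaya algebra over a noetherian ring $B$, let $b\in B$ be a nonzerodivisor, and let $M$ be a projective $\Lambda$-module.
\begin{enumerate}
\item Let $\gamma(t)$ be an automorphism of $M_b[t]$ with $\gamma(0)=\mathrm{id}$.
For all $N\gg0$, the map $\gamma(b^Nt)$ extends to an automorphism of $M[t]$.
\item Let $\mathscr E$ be a projective $\Lambda_b[t]$-module with $\mathscr E|_{t=0}\cong M_b$.
For all $N\gg0$, the pullback of $\mathscr E$ along $t\mapsto b^Nt$ extends to a projective $\Lambda[t]$-module.
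\end{enumerate}
\end{lemma}
\begin{proof}
(1) The substitution clears the denominators in the coefficients of both $\gamma$ and $\gamma^{-1}$.
The resulting endomorphisms of $M[t]$ are inverse to each other, because $\End_\Lambda(M)$ has no $b$-torsion.

(2) Represent $\mathscr E$ by an idempotent matrix $e(t)$ over $\Lambda_b[t]$, and $M$ by an idempotent matrix $\varepsilon$ over $\Lambda$.
The matrices $e(0)$ and $\varepsilon$ have isomorphic images over $\Lambda_b$.
They therefore become conjugate over $\Lambda_b$ after we enlarge them by zero blocks.
Conjugating $e(t)$, we may assume that $e(0)=\varepsilon$.
For $N\gg0$, the idempotent matrix $e(b^Nt)$ then has entries in $\Lambda[t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Patch}]
By (\ref{Affine}), the module $G$ is projective of rank $n$ on $V\setminus Y$.
Choose $f$, $h$ and $U=\Spec S$ as in Lemma \ref{Divisor}, and set $u:=1-h\in I$.
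Since $f$ and $u$ vanish on $Y$, the affine scheme
\[
J:=\Spec S[x,y]/(fx+uy-1)
\]
maps to $U\setminus Y$.
Fix an isomorphism $F_J\to G_J$.
We pull it back along the points
\[
(x,y)=\Big(0,\frac1u\Big),\qquad \Big(\frac1f,0\Big),\qquad \Big(\frac tf,\frac{1-t}u\Big)
\]
of $J$, which have values in $S_u$, $S_f$ and $S_{fu}[t]$ respectively.
This gives isomorphisms from $F$ to $G$, namely $\theta_0$ over $S_u$, $\theta_1$ over $S_f$, and $\theta(t)$ over $S_{fu}[t]$.
Over $S_{fu}$ we have $\theta(0)=\theta_0$ and $\theta(1)=\theta_1$.

If $u=0$, then $X_h=X$, and we obtain $F'$ by gluing $F_f$ to $G_U$ along $\theta_1$.
Assume that $u\ne0$.
Since $S$ is flat over the domain $R$, the element $u$ is a nonzerodivisor in $S_f$.

Glue $F\otimes R_{fhu}[t]$ to $G\otimes S_u[t]$ along $\theta(t)$.
Both pieces are projective, so the result is a projective $A$-module $\mathscr E$ on $X_{hu}\times\mathbb A^1$.
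Since $\theta(0)$ extends to the isomorphism $\theta_0$ over $S_u$, we have $\mathscr E|_{t=0}\cong F_{hu}$.
Note also that $F_u$ and $F_f$ are projective, because $X_u$ and $X_f$ miss $Y$.

We apply Lemma \ref{Dilation}(1) with $B=S_f$, $b=u$ and $\gamma(t)=\theta_1^{-1}\theta(1-t)$.
We apply Lemma \ref{Dilation}(2) with $B=R_u$, $b=h$ and $M=F_u$.
This gives an integer $N$ such that
\begin{enumerate}
\item[(a)] $\theta(1-u^Nt)$ extends to an isomorphism over $S_f[t]$,
\item[(b)] the pullback of $\mathscr E$ along $t\mapsto h^Nt$ extends to a projective module on $X_u\times \mathbb A^1$.
\end{enumerate}
Choose $p,q\in R$ with $ph^N+qu^N=1$, and set
\[
c:=ph^N=1-qu^N.
\]
Let $\mathscr E_c$ be the module on $X_{hu}$ obtained from $\mathscr E$ by setting $t=c$.
It is glued from $F_{fhu}$ and $G\otimes S_u$ along $\theta(c)$.

Setting $t=p$ in (b), we see that $\mathscr E_c$ extends to a projective module $F_0$ on $X_u$.
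Setting $t=q$ in (a), we see that $\theta(c)$ extends to an isomorphism over $S_f$.
We glue $F_{fh}$ to $G_U$ along this extension, and obtain a module $F_1$ on $X_h$ that also extends $\mathscr E_c$.
It pulls back to $G_U$ on $U$, and it is projective on $X_h\setminus Y$.
Since $X=X_u\cup X_h$, the modules $F_0$ and $F_1$ glue to the required module $F'$.
\end{proof}

\section{Azumaya algebras of small degree}\label{Existence}

From now on $X$ is normal.
The \emph{index} $\ind(\alpha)$ of a class $\alpha\in\Br(X)$ is the greatest common divisor of the degrees of the Azumaya algebras in $\alpha$.
In this section we prove the following theorem and apply it to maximal orders.

\begin{theorem}\label{Main}
Let $X$ be a normal affine variety of dimension $d$ over an algebraically closed field, and let $\alpha\in\Br(X)$.
Every positive multiple $n$ of $\ind(\alpha)$ with $n\ge d-1$ is the degree of an Azumaya algebra in $\alpha$.
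\end{theorem}

Let $A$ represent $\alpha$.
We must find a projective $A$-module of rank $n$.
Since $\ind(\alpha)$ divides $n$, there are projective $A$-modules $Q$ and $P$ of ranks $l$ and $l+n$ for some $l$.
Adding copies of $A$ to both, we assume that $l\ge2$.

\subsection{General presentations}

In this subsection we construct an $A$-module of rank $n$ with at most finitely many singular points.

\bigskip

We first fix the meaning of the word ``general''.
Let $H$ be a module on an affine scheme $T$ of finite type over $k$.
There is a finite dimensional subspace $H_0\subset H$ that surjects onto $H/\mm_x^2H$ for every closed point $x$.
For example, take the span of a set of generators of $H$ and of their products with a set of generators of the algebra $\OO(T)$.
A \emph{general} element of $H$ is one in a suitable dense open subset of $H_0$.
If a constructible subset of $T\times H_0$ has codimension greater than $\dim T$ in each fiber $\{x\}\times H_0$, then it does not dominate $H_0$.
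We refer to this as a \emph{dimension count}.

Let $\varphi\in\Hom_A(Q,P)$.
On an \'etale cover where $A$ is split, $\varphi$ is a map of vector bundles.
Its ideal of maximal minors does not depend on the splitting, since two splittings differ by a line bundle.
This ideal therefore descends and defines a closed subscheme $Z(\varphi)\subset X$.
The cokernel of $\varphi$ is projective of rank $n$ outside $Z(\varphi)$.

\begin{lemma}\label{General}
Let $\varphi\in\Hom_A(Q,P)$ be general.
If $d\le n$, then $Z(\varphi)$ is empty.
If $d=n+1$, then $Z(\varphi)$ is a finite reduced set of smooth points of $X$, and at each of them $\varphi$ has a kernel of rank one.
\end{lemma}
\begin{proof}
The algebra $A$ is split over $R/\mm_x^2$ for each closed point $x$.
The reduction of $\varphi$ modulo $\mm_x^2$ thus ranges over all $(l+n)\times l$ matrices with entries in this ring.
The condition that $\varphi(x)$ is not injective has codimension $n+1$.
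A dimension count gives the first statement.
For $d=n+1$, it shows that $Z(\varphi)$ misses the singular locus of $X$.

Now let $d=n+1$ and let $x$ be a smooth point.
The condition $\dim\ker\varphi(x)\ge2$ has codimension $2(n+2)$.
If $\dim\ker \varphi(x)=1$, then $x$ is a reduced isolated point of $Z(\varphi)$ iff the derivative
\[
T_xX\longrightarrow \Hom(\ker\varphi(x),\coker\varphi(x))
\]
is injective.
Both spaces have dimension $n+1$, so the failure of injectivity is one further condition.
Since $n+2>d$, a dimension count finishes the proof.
\end{proof}

\subsection{Moving the singular points}

In this subsection we assume that $d=n+1$.
We move the singular points along a curve until their multiplicities are divisible by $n!$.

\begin{proposition}\label{Move}
There is an $A$-module $F'$ that is projective of rank $n$ outside a finite set $\Sigma'\subset X$, with the following property.
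If $\Sigma'$ is nonempty, then it has an \'etale neighborhood $V'$ on which $A$ is split and
\[
F'_{V'}\cong\coker\Big(\OO_{V'}\xrightarrow{\ (s_1,\dots,s_n,\,\eta^{n!})^T\ }\OO_{V'}^{\,n+1}\Big),
\]
where $s_1,\dots,s_n,\eta$ are functions on $V'$ whose common zero set is $\Sigma'$.
\end{proposition}

We need the following fact about curves.

\begin{lemma}\label{Divisible}
Let $Y$ be a smooth affine curve over $k$, not necessarily connected.
Let $\Sigma$ and $\Gamma$ be disjoint finite subsets of $Y$, and let $N>0$.
There are an effective divisor $\Theta$ on $Y$ disjoint from $\Gamma$ and a rational function $g$, regular with value $1$ at each point of $\Gamma$, such that
\[
\Sigma+\dv(g)=N\Theta.
\]
\end{lemma}
\begin{proof}
We may assume that $Y$ is connected.
Let $\overline Y$ be its smooth completion.
Consider the group of degree zero divisors on $\overline Y$ disjoint from $\Gamma$, modulo divisors of functions with value $1$ on $\Gamma$.
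This is the group of points of a generalized Jacobian, which is an extension of the Jacobian of $\overline Y$ by a torus \cite[Chapter V]{Serre2}.
It is therefore divisible.

Choose a point $\infty\in\overline Y\setminus Y$, divide the class of $\Sigma-|\Sigma|\cdot\infty$ by $N$, and restrict to $Y$.
This gives $\Theta$ and $g$, except that $\Theta$ need not be effective.
By the Chinese remainder theorem, there is a nonzero $g_1\in\OO(Y)$ with value $1$ on $\Gamma$ such that $\Theta+\dv(g_1)$ is effective.
Replace $g$ by $gg_1^N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Move}]
Let $\varphi$ be as in Lemma \ref{General}, and set $F:=\coker\varphi$ and $\Sigma:=Z(\varphi)$.
We may assume that $\Sigma$ is nonempty.

\medskip

\emph{Step 1. A curve through $\Sigma$.}
Let $Y$ be the zero scheme of $n$ general functions vanishing on $\Sigma$, and let $I$ be its ideal.
The singular locus of $X$ has dimension at most $n-1$, so $Y$ misses it.
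The differentials of the $n$ functions are independent at the points of $\Sigma$, and also at the other points of $Y$ by a dimension count.
Thus $Y$ is a smooth affine curve containing $\Sigma$.

By Tsen's theorem, $A_Y$ is the endomorphism algebra of a vector bundle on $Y$.
This bundle has a line bundle as a direct summand.
By Lemma \ref{Idempotent}, the algebra $A$ is split on an \'etale neighborhood $V$ of $Y$.
We now regard $P_V$ and $Q_V$ as vector bundles, and we write $I$ also for the ideal of $Y$ in $V$.

Since $l\ge2$, a general linear form $\lambda:Q_V\to\OO_V$ vanishes nowhere on $Y$.
It is also nonzero on the line $\ker\varphi(x)$ for each $x\in\Sigma$.
Shrink $V$ so that $\lambda$ is surjective.
Then $\varphi$ embeds $\ker\lambda$ as a subbundle of $P_V$.
The quotient $E$ is a bundle of rank $n+1$, and $\varphi$ induces a section $\sigma$ of $E$ with
\[
F_V\cong E/\OO_V\sigma.
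\]
The zero scheme of $\sigma$ is the reduced set $\Sigma$.

\medskip

\emph{Step 2. A normal form for $\sigma$.}
The section $\sigma|_Y$ has simple zeros at $\Sigma$.
It lies in a line subbundle of $E|_Y$, which is a direct summand because $Y$ is affine.
We apply Lemma \ref{Idempotent} to $\End(E)$ and refine $V$ accordingly.
Then
\[
E=E_0\oplus L,\qquad \sigma=(s,z),\qquad s\in IE_0,\qquad \dv(z|_Y)=\Sigma,
\]
where $L$ is a line bundle and $E_0$ has rank $n$.

The section $s$ induces a map $ds:N_Y\to E_0|_Y$ of rank $n$ bundles, where $N_Y$ is the normal bundle.
At a point of $\Sigma$ the components of $\sigma$ form a regular system of parameters, so $ds$ is invertible there.

For $\beta\in I\cdot\Hom(L,E_0)$, an automorphism of $E$ carries $(s,z)$ to $(s+\beta(z),z)$.
This adds $z\bar\beta$ to $ds$, where $\bar\beta$ is an arbitrary element of $\Hom(N_Y\otimes L|_Y,E_0|_Y)$.
It leaves $ds$ unchanged at $\Sigma$.
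At any other point of $Y$, the section $z$ is nonzero, so the $1$-jet of $ds+z\bar\beta$ is arbitrary.
The $1$-jets of square matrices whose determinant vanishes to order at least two have codimension two.
Taking $\bar\beta$ general, we may therefore assume that $\det(ds)$ has only simple zeros.
Let $\Gamma\subset Y\setminus\Sigma$ be the set of these zeros.

\medskip

\emph{Step 3. A new section.}
Let $\mathfrak s\subset I$ be the ideal of the zero scheme of $s$, and set $\mathfrak b:=(\mathfrak s:I)$.
We claim that $\mathfrak b\,\OO(Y)$ contains the ideal of $\Gamma$.
Near a point of $Y$, write $I=(x_1,\dots,x_n)$, and write the components of $s$ as $s_i=\sum_j c_{ij}x_j$.
By Cramer's rule, $\det(c_{ij})$ lies in $\mathfrak b$.
Its restriction to $Y$ is $\det(ds)$, which is a local equation of $\Gamma$.
This proves the claim.

Choose $\Theta$ and $g$ as in Lemma \ref{Divisible} with $N=n!$.
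Then $gz|_Y$ is a regular section of $L|_Y$ with divisor $n!\,\Theta$, and $(g-1)z|_Y$ vanishes on $\Gamma$.
By the claim, there is $w\in\mathfrak bL$ with $w|_Y=(g-1)z|_Y$.
Set
\[
\sigma':=(s,z+w),\qquad G:=E/\OO_V\sigma'.
\]

Let $W\to V\setminus Y$ be a morphism with $W$ affine.
Then $I\,\OO(W)$ is the unit ideal, so $\mathfrak b\,\OO(W)\subset\mathfrak s\,\OO(W)$.
Hence $w=\mu(s)$ on $W$ for some homomorphism $\mu:(E_0)_W\to L_W$.
The automorphism $(v_0,v_1)\mapsto(v_0,v_1+\mu(v_0))$ of $E_W$ carries $\sigma$ to $\sigma'$.
It follows that $F_W\cong G_W$, and also that $\sigma'$ has no zeros outside $Y$.
The zero set of $\sigma'$ is therefore the support $\Sigma'$ of $\Theta$.

Theorem \ref{Patch} now gives an $A$-module $F'$, projective of rank $n$ on $X\setminus Y$, with $F'_U\cong G_U$ for an affine open subset $U\subset V$ containing $Y$.
In particular, $F'$ is projective outside $\Sigma'$.

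\medskip

\emph{Step 4. The new singular points.}
Suppose that $\Sigma'$ is nonempty.
Over the semilocal ring of $U$ at $\Sigma'$, we trivialize $E_0$ and $L$.
Since $\Sigma'$ misses $\Gamma$, the components $s_1,\dots,s_n$ of $s$ generate $I$ in this ring.
Choose an element $\eta$ whose restriction to $Y$ is an equation of $\Theta$ near $\Sigma'$.
Then
\[
z+w=v\eta^{n!}+\textstyle\sum_i c_is_i
\]
for some unit $v$ and some elements $c_i$.
A change of basis of $E$ thus carries $\sigma'$ to $(s_1,\dots,s_n,\eta^{n!})$.
These data extend to an affine open neighborhood $V'$ of $\Sigma'$ in $U$.
\end{proof}

\subsection{Maximal orders}

In this subsection we prove Theorem \ref{Main} and derive the results stated in the introduction.

\bigskip

We use Suslin's theorem \cite{Suslin} in the following form.
If $(a_1,\dots,a_n,b)$ is a unimodular row over a commutative ring, then $(a_1,\dots,a_n,b^{n!})$ is a row of an invertible matrix.

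\begin{proof}[Proof of Theorem \ref{Main}]
If $d\le n$, then the cokernel of a general map $Q\to P$ is projective of rank $n$ by Lemma \ref{General}.

Let $d=n+1$, and take $F'$ and $\Sigma'$ as in Proposition \ref{Move}.
If $\Sigma'$ is empty, then $F'$ is projective of rank $n$.
Otherwise, let $W\to V'\setminus\Sigma'$ be a morphism with $W$ affine.
The row $(s_1,\dots,s_n,\eta)$ is unimodular on $W$, so $F'_W\cong\OO_W^n$ by Suslin's theorem.
Thus Theorem \ref{Patch} applies to $F'$, with $Y=\Sigma'$ and $G=\OO_{V'}^n$.
It gives an $A$-module of rank $n$ that is projective on $X\setminus\Sigma'$ and on an \'etale neighborhood of $\Sigma'$.
This module is projective on $X$.

In every case we have found a projective $A$-module $M$ of rank $n$.
The algebra $\End_A(M)^{\mathrm{op}}$ is Azumaya of degree $n$ and class $\alpha$.
\end{proof}

\begin{corollary}\label{Orders}
Let $X$ be a smooth affine variety over an algebraically closed field, and let $D$ be a central simple $K$-algebra of degree $n$ satisfying (\ref{Unramified}).
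If $\dim X\le n+1$, then $D$ contains an Azumaya maximal order.
If $\dim X=3$, this holds for every $n$.
\end{corollary}
\begin{proof}
Let $A$ be an Azumaya algebra on $X$ whose class $\alpha$ restricts to $[D]$.
It is known that $\ind(\alpha)$ divides $n$, see the introduction of \cite{AW1}.
We recall the argument.
The algebra $A\otimes_RK$ has a module of rank $n$.
Choose a finitely generated $A$-submodule that spans it.
Since $R$ is regular, this submodule has a finite resolution by projective $A$-modules, and $n$ is the alternating sum of their ranks.

By Theorem \ref{Main}, there is an Azumaya algebra $B$ of degree $n$ in $\alpha$.
The algebras $B\otimes_RK$ and $D$ have the same degree and the same Brauer class, so they are isomorphic.
Hence $B$ is an Azumaya order in $D$, and an Azumaya order over a normal domain is maximal.

If $\dim X=3$, the inequality holds for all $n\ge2$, and for $n=1$ we take $B=R$.
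\end{proof}

Finally, we restate the result as an answer to the question of Colliot-Th\'el\`ene and Sansuc for $\PGL_n$ in this range.

\begin{corollary}\label{Purity}
Let $X$ be a smooth affine variety of dimension at most $n+1$ over an algebraically closed field.
If a $\PGL_n$-torsor over $K$ extends over the local ring of every codimension one point of $X$, then it extends over $X$.
\end{corollary}
\begin{proof}
The torsor corresponds to a central simple algebra $D$ of degree $n$, whose class lies in $\Br(\OO_{X,x})$ for every point $x$ of codimension one.
On a regular integral noetherian scheme, the intersection of these groups is $H^2_{\text{\'et}}(X,\mathbb G_m)$ by purity for the Brauer group \cite{Cesnavicius}.
This group is torsion, and on an affine scheme every torsion class is represented by an Azumaya algebra \cite{Gabber}.
Thus $D$ satisfies (\ref{Unramified}), and Corollary \ref{Orders} applies.
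\end{proof}

\end{document}
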